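\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcwis}{\operatorname{lcwis}}
\newcommand{\osc}{\operatorname{osc}}

\title{Strongly Subquadratic Longest Common Weakly Increasing Subsequence\\ over Constant Alphabets, and a Dichotomy for Regular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Longest Common Weakly Increasing Subsequence problem (LCWIS) can be solved deterministically in $O(n^{2-f(\sigma)})$ time over every alphabet of constant size $\sigma$, where $f(\sigma)>0$. This answers a question of Duraj, K\"unnemann and Polak. Strongly subquadratic algorithms were previously known only for $\sigma\le3$. We also show that $f(\sigma)$ must tend to zero unless the Orthogonal Vectors conjecture fails. Both results extend to any fixed number $k$ of sequences.

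The algorithm is one half of a complete classification. Fix a regular language $\Lang$, and ask for the longest common subsequence of $k$ strings that belongs to $\Lang$. Dynamic programming takes $O(n^k)$ time. If $\Lang$ has polynomial growth, we solve the problem in $O(n^{k-\eps})$ time for some $\eps>0$. For every other regular language, such an algorithm would refute the $k$-Orthogonal Vectors conjecture, and would even give an exponential speed-up for satisfiability of formulas of subexponential size.
\end{abstract}

\section{Introduction}

The textbook dynamic program finds a longest common subsequence (LCS) of $k$ strings of length $n$ in $O(n^k)$ time. Many variants of LCS restrict the shape of the solution. Whenever the restriction can be checked by a fixed finite automaton, the same bound holds, because the state of the automaton can be added to the table. For which restrictions is this table necessary?

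Fine-grained complexity has answered such questions one problem at a time. Tight conditional lower bounds are known for LCS itself, even on two binary strings~\cite{ABV,BK}, and for its strictly and weakly increasing variants over large alphabets~\cite{Polak,DKP}. Duraj, K\"unnemann and Polak~\cite{DKP} set the wider goal of classifying the dynamic programs that admit matching lower bounds. We give such a classification for all regular restrictions on a common subsequence. Its algorithmic half was open even for non-decreasing sequences over four letters.

\subsection{Longest Common Weakly Increasing Subsequence (LCWIS)}

In $k$-LCWIS we are given $k$ integer sequences of length at most $n$, and we seek the length of their longest non-decreasing common subsequence. LCWIS is the case $k=2$. Let $\sigma$ be the number of distinct values in the input.

Kutz, Brodal, Kaligosi and Katriel~\cite{KBKK} solved LCWIS in linear time for $\sigma=2$ and in near-linear time for $\sigma=3$. Duraj~\cite{Duraj} reached linear time for $\sigma=3$. For $\sigma\ge4$, to our knowledge, only polylogarithmic factors have been saved over quadratic time; see Agrawal and Gawrychowski~\cite{AG} for general alphabets. On the other side, Orthogonal Vectors reduces to LCWIS over alphabets of slightly more than logarithmic size~\cite{Polak}, and the reduction extends to $k$ sequences~\cite{DKP}.

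Opposite questions have been asked about the range in between. Polak~\cite{Polak} asked for a quadratic lower bound over some constant alphabet. Duraj, K\"unnemann and Polak~\cite{DKP} asked for an $O(n^{2-f(\sigma)})$ time algorithm that is strongly subquadratic for every constant $\sigma$.

\subsection{Our Results}

Our first theorem settles both questions.

\begin{theorem}\label{thm:lcwis}
For all constants $k\ge2$ and $\sigma\ge1$, $k$-LCWIS over $\sigma$ letters can be solved deterministically in $O(n^{k-f_k(\sigma)})$ time, where $f_k(\sigma)=(48k^24^k)^{-\sigma-1}$.
\end{theorem}

The constants are not optimized, and the algorithm is not meant to be practical.

\subsubsection{The Saving Must Vanish}

No single exponent below $k$ works for all constant alphabets.

\begin{theorem}\label{thm:vanish}
Let $k\ge2$. Unless the $k$-OV conjecture fails, for every $\eps>0$ there is a constant $\sigma$ such that $k$-LCWIS over $\sigma$ letters has no $O(n^{k-\eps})$ time algorithm.
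\end{theorem}

In particular, the alphabet size needed for the lower bound $n^{k-o(1)}$ drops from $\omega(\log n)$ in~\cite{DKP} to $\omega(1)$. By Theorem~\ref{thm:lcwis} it cannot drop further.

\subsubsection{A Dichotomy for Regular Constraints}

For a fixed language $\Lang$, let $k$-LCS$(\Lang)$ ask for the length of the longest word of $\Lang$ that is a subsequence of each of $k$ given strings of length at most $n$, or for a report that there is none. Thus $k$-LCWIS over $\sigma$ letters corresponds to $\Lang=1^*2^*\cdots\sigma^*$.

A language is \emph{bounded} if it is contained in $w_1^*\cdots w_r^*$ for some words $w_1,\dots,w_r$. A regular language is bounded exactly when its number of words of length $n$ grows polynomially. Over a fixed alphabet, unimodal words and words with at most a fixed number of runs form bounded languages. The language $\{\mathtt{ab},\mathtt{ba}\}^*$ is not bounded.

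\begin{theorem}\label{thm:dichotomy}
Let $k\ge2$ and let $\Lang$ be a regular language.
\begin{enumerate}
\item[(a)] If $\Lang$ is bounded, then $k$-LCS$(\Lang)$ can be solved deterministically in $O(n^{k-\eps})$ time for some $\eps>0$.
\item[(b)] Otherwise, the $k$-Formula problem with lists of size $n$ and a formula with $s$ leaves reduces in $O(ns^3)$ time to one instance of $k$-LCS$(\Lang)$ of length $O(ns^3)$.
\end{enumerate}
In particular, under the $k$-OV conjecture, $k$-LCS$(\Lang)$ has an $O(n^{k-\eps})$ time algorithm for some $\eps>0$ if and only if $\Lang$ is bounded.
\end{theorem}

The $k$-Formula problem, defined in Section~\ref{sec:prelim}, generalizes $k$-OV and captures formula satisfiability. Regular constraints have been studied before for alignments~\cite{Arslan} and for the gaps of a common subsequence~\cite{AKKMS}. The closest classification we know is the dichotomy for regular expression membership~\cite{BGL}, which concerns a different problem.

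\subsection{Discussion, Outline and Technical Contributions}

\subsubsection{Technical Challenges}

Consider LCWIS, and index each sequence by its occurrences of one letter $c$. A run of $c$ in the solution moves along a diagonal of the resulting table. If runs are long, it suffices to store a few values on each diagonal. The difficulty is the passage to the next letter, which re-indexes the two sequences by unrelated monotone maps $\nu_1,\nu_2$. Stripped of all weights, it asks for the sums
\[
\sum_{i,j\,:\ \nu_2(j)-\nu_1(i)=e}a(j-i)\qquad\text{for all }e.
\]
Input and output have linear size, but direct summation and the two-dimensional Fourier transform both take quadratic time. Moreover, we need maxima of large numbers instead of sums, and runs need not be long.

For the lower bound, the known reductions to LCS use long runs of one letter as padding. A language such as $\{\mathtt{ab},\mathtt{ba}\}^*$ forbids these runs in the solution.

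\subsubsection{Technical Contributions and Proof Outline}

We write the Toeplitz matrix $a(j-i)$ as a sparse matrix plus a matrix of rank $n^{1-\Omega(1)}$. The sparse part is summed directly, and each rank-one term costs one convolution. The decomposition uses the polynomial method in the style of Croot, Lev and Pach~\cite{CLP}; see~\cite{AW,DE} for its use in matrix rigidity. Dvir and Liu~\cite{DL} showed that Toeplitz matrices are not rigid, with a much sparser correction but a subpolynomial saving in rank. We need a polynomial saving and arrays of any dimension, so we prove the required statement from scratch.

To pass from sums to maxima, we count modulo a prime and remove the false positives. This idea comes from the work of Chi, Duan, Xie and Zhang~\cite{CDXZ} on monotone min-plus products. Finally, every solution has a scale at which the lengths of its short runs can be guessed and its other runs are long enough for the method above. Section~\ref{sec:alg} gives the details. Evaluating different parts of a sum by different methods also drives the recent algorithms for 3SUM and hypercliques~\cite{AV,CIMY,Fischer}; we use none of those results.

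Section~\ref{sec:vanish} proves Theorem~\ref{thm:vanish} with a large-radix version of the separator sequences of~\cite{DKP}. Section~\ref{sec:hard} proves Theorem~\ref{thm:dichotomy}(b). There all strings are small perturbations of one periodic word whose windows are distinct. Any good alignment must stay in step with the period, which lets us simulate a simple pointer machine exactly.

\section{Preliminaries}\label{sec:prelim}

The number $k\ge2$ of strings and the language are fixed, and hidden constants may depend on them. We work on a word RAM, and $\Ot$ hides polylogarithmic factors. We write $\N=\{0,1,\dots\}$ and $\one=(1,\dots,1)$, and we compare vectors coordinatewise. The length of a longest common weakly increasing subsequence is denoted by $\lcwis$. We need the following classical fact (cf.~\cite{GS}).

\begin{lemma}\label{lem:regular}
A bounded regular language is a finite union of languages $u_0v_1^+u_1\cdots v_r^+u_r$ with nonempty words $v_c$. Every other regular language contains $u\{v,w\}^*u'$ for some words with $v\ne w$ and $|v|=|w|$.
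\end{lemma}
\begin{proof}
Take a deterministic automaton in which every state lies on an accepting path. If every strongly connected component is a simple cycle or a single state without a loop, the language is a finite union of languages $u_0v_1^*u_1\cdots v_r^*u_r$. It is then bounded, and we split each $v_c^*$ into the empty word and $v_c^+$. Otherwise some state lies on two closed walks whose labels $x,y$ start with different letters, and we take $v=xy$ and $w=yx$. The language then has exponential growth, so it is not bounded.
\end{proof}

\subsection{Hardness Assumptions}

In $k$-OV we are given $k$ lists of $n$ vectors in $\{0,1\}^d$. We must decide whether one vector can be chosen from each list so that their coordinatewise product is zero.

\begin{hypothesis}[$k$-OV conjecture]
For every $\eps>0$ there is a constant $c$ such that $k$-OV in dimension $c\log n$ has no $O(n^{k-\eps})$ time algorithm.
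\end{hypothesis}

Earlier work derived this from the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026. The $k$-OV conjecture remains open; see~\cite{Chukhin} for an account.

In \emph{$k$-Formula} we are given a formula with binary AND and OR gates and $s$ leaves, each owned by one of $k$ players. Every player has a list of $n$ truth assignments to the leaves it owns. We must decide whether one assignment can be chosen from each list so that the formula is true. Then $k$-OV is a special case with $s=kd$. Satisfiability of a De Morgan formula on $N$ variables is the case $n=2^{\lceil N/k\rceil}$. So in case (b) of Theorem~\ref{thm:dichotomy}, an $O(n^{k-\eps})$ time algorithm with $\eps\le1$ would decide satisfiability of formulas of size $2^{o(N)}$ in $2^{(1-\eps/k+o(1))N}$ time. This is the kind of barrier introduced in~\cite{AHVW}.

\section{Main Construction: An Algorithm for Bounded Languages}\label{sec:alg}

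In this section we prove Theorems~\ref{thm:lcwis} and~\ref{thm:dichotomy}(a). Throughout,
\[
\delta=\frac1{2k^24^k},\qquad \gamma=\frac{\delta}{24},\qquad T=2^b,\qquad I=\{0,\dots,T-1\}.
\]
For $u\in\Z^k$ let $\partial u=(u_2-u_1,\dots,u_k-u_1)$. This vector identifies the \emph{diagonal} $u+\Z\one$.

\subsection{Splitting a diagonal array}

Let $R$ be a commutative ring. A \emph{slice} is a function $I^k\to R$ of the form $\varphi(u_h)\psi(u_{-h})$, where $u_{-h}$ omits coordinate $h$.

\begin{lemma}\label{lem:split}
For every $a\colon\{-T+1,\dots,T-1\}^{k-1}\to R$, the function $u\mapsto a(\partial u)$ on $I^k$ is a sum of at most $kT^{1-\delta}$ slices and a function with at most $T^{k-\delta}$ nonzero values. The tables of all factors $\varphi,\psi$ and the list of nonzero values can be computed with $\Ot(T^{k-\delta})$ operations.
\end{lemma}

\begin{proof}
Let $u^{(i)}\in\{0,1\}^k$ collect the $i$-th bits of the coordinates of $u$, so that $\partial u=\sum_{i<b}2^i\partial u^{(i)}$. The \emph{type} of $y\in\{0,1\}^k$ is the pair $(S,s)$ with $S=\{h:y_h\ne y_1\}$ and $s=y_1$, except that both constant vectors have type $(\emptyset,0)$. There are $2^k-1$ types, and the type of $y$ determines $\partial y$. Hence $a(\partial u)$ depends only on the sequence of types of $u^{(0)},\dots,u^{(b-1)}$.

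The \emph{weight} of $(S,s)$ is $|S|+s$. Weights of type sequences, and of points $u$, are sums over the $b$ bit positions. To each type we attach a polynomial whose degree is at most its weight:
\[
f_{(S,0)}(y)=\prod_{h\in S}(y_h-y_1),\qquad f_{(S,1)}(y)=y_1\prod_{h\in S}(1-y_h).
\]
Recall that $S\neq\emptyset$ in the second case. At a vector of type $(S',s')$ their values are $(-1)^{s'|S|}[S\subseteq S']$ and $s'[S\subseteq S']$, respectively. So $f_\xi$ depends only on the type of its argument. It equals $1$ on type $\xi$, and it vanishes on every other type whose weight does not exceed that of $\xi$. The evaluation matrix is therefore unitriangular. Inverting its $b$-th Kronecker power gives coefficients $c_\xi\in R$, indexed by type sequences $\xi=(\xi_0,\dots,\xi_{b-1})$, with
\[
a(\partial u)=\sum_\xi c_\xi\prod_{i<b}f_{\xi_i}(u^{(i)}).
\]
Put $\eta=2^{-k-1}$ and $D=b(k/2-\eta)$, and note that $\delta=2\eta^2/k^2$. We split the sum at weight $D$.

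\emph{Terms of weight above $D$.} These vanish at every point of weight at most $D$. The weight of a uniformly random $y\in\{0,1\}^k$ lies in $[0,k]$ and has mean $(k-1)/2+(1-2^{1-k})/2=k/2-2\eta$. By Hoeffding's inequality, at most $T^ke^{-2\eta^2b/k^2}\le T^{k-\delta}$ points have weight above $D$.

\emph{Terms of weight at most $D$.} These add up to a polynomial of degree at most $D$ in the $kb$ bits, which we make multilinear. Each monomial contains, for some $h$, at most $D/k=b(1/2-\eta/k)$ bits of $u_h$. By Hoeffding's inequality there are at most $2^be^{-2\eta^2b/k^2}\le T^{1-\delta}$ such sets of bits. Group the monomials by the first such $h$ and by this set. Each group is a slice. This also shows that there are at most $kT^{k-\delta}$ multilinear monomials of degree at most $D$.

\emph{Running time.} There are $(2^k-1)^b\le T^{k-\delta}$ type sequences. Applying the Kronecker power one position at a time (Yates's algorithm) computes all $c_\xi$, and then the value of the first part on every type sequence. We list the points of weight above $D$ from their type sequences.

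We convert the second part to monomials one position at a time, as in trimmed M\"obius inversion~\cite{BHKK}. An intermediate term has monomials in some positions and types in the others, and its degree plus weight is at most $D$. Encode $(S,0)$ by the set $S$ and $(S,1)$ by $S\cup\{1\}$. This injects the intermediate terms of each step into the monomials of degree at most $D$, so there are at most $kT^{k-\delta}$ of them. Finally, each factor $\psi$ is tabulated from its coefficients by one zeta transform of size $T^{k-1}$.
\end{proof}

\subsection{Changing diagonals: sums}

\begin{lemma}\label{lem:sum}
Let $a$ be as above, and let $\alpha_h\colon I\to R$ and $\nu_h\colon I\to I$ for $1\le h\le k$. Write $\nu(u)=(\nu_1(u_1),\dots,\nu_k(u_k))$. The sums
\[
\sum_{u\in I^k:\ \partial\nu(u)=e}a(\partial u)\prod_h\alpha_h(u_h)
\]
for all $e\in\{-T+1,\dots,T-1\}^{k-1}$ can be computed with $\Ot(T^{k-\delta})$ operations.
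\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} and add the sparse part point by point. It remains to handle one slice $\varphi(u_h)\psi(u_{-h})$ with $\Ot(T^{k-1})$ operations.

Multiply the slice by the factors $\alpha$ and push it forward along $\nu$, adding values that have the same image. Both steps act on $\varphi$ and $\psi$ separately. In $O(T^{k-1})$ operations they give a slice $\varphi'(y_h)\psi'(y_{-h})$, whose sums along diagonals we need. Partition the domain of $\psi'$ into $O(T^{k-2})$ segments $\{y'+i\one\}_i$. A diagonal of $\Z^k$ corresponds to a segment and an integer $j$, and its sum is $\sum_i\varphi'(i+j)\psi'(y'+i\one)$. For one segment and all $j$ this is a convolution, which takes $\Ot(T)$ operations over any ring~\cite{CK}.
\end{proof}

\subsection{Changing diagonals: maxima}

A \emph{step map} $\mu$ acts on vectors with $k$ coordinates by $\mu(x)=(\mu_1(x_1),\dots,\mu_k(x_k))$. Each coordinate map is a non-decreasing function $\N\cup\{\infty\}\to\{0,\dots,n\}\cup\{\infty\}$ that equals $\infty$ on arguments above $n$.

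Let $T\le n$. The set of \emph{checkpoints} is $H=\{z\in\{0,\dots,2n\}^k: T\mid z_1\}$, so $|H|=O(n^k/T)$. We round points along their diagonals by
\[
x^\downarrow=x-(x_1\bmod T)\one,\qquad x^\uparrow=x+((-x_1)\bmod T)\one .
\]
Write $z\preceq z'$ if $z\le z'$ and $z_1=z_1'$. A \emph{table} is a function $H\to\N$ with values $O(n)$ that is non-decreasing with respect to $\preceq$.

\begin{lemma}\label{lem:max}
Let $A$ be a table, $\mu$ a step map, and $\lambda,\lambda'\in\N$ constants. Let $\mathcal D$ be the set of $x\in\{T,\dots,n\}^k$ for which $\mu(x)$ is finite. For $x\in\mathcal D$ put
\[
\tau(x)=\mu(x)^\uparrow,\qquad V(x)=A(x^\downarrow)+\lambda\,(x_1\bmod T)+\lambda'\,((-\mu_1(x_1))\bmod T).
\]
Then the table $B(z)=\max(\{0\}\cup\{V(x):\tau(x)\preceq z\})$ can be computed in $\Ot(n^k/T^{\delta/6})$ time.
\end{lemma}

\begin{proof}
The set $\mathcal D$ is a product $D_1\times\dots\times D_k$. For $h\ge2$ the value $V(x)$ is non-decreasing in $x_h$. So among elements of $D_h$ with the same image under $\mu_h$ we keep only the largest, which does not change $B$. Now, for fixed $x_1$, both $x\mapsto x^\downarrow$ and $\tau$ are injective, and each maps into a single hyperplane $z_1=\text{const}$.

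Let $g$ be the largest power of two with $g^6\le T^\delta$, and let $\Delta=g^3$, which divides $T$. We aim for time $\Ot(n^k/g)$. For $m\in\{\Delta,T\}$, cut each $D_h$ into the $O(n/m)$ pieces on which both $\lfloor x/m\rfloor$ and $\lceil\mu_h(x)/m\rceil$ are constant. Products of pieces are called \emph{cells} for $m=\Delta$ and \emph{boxes} for $m=T$. For $x,x'$ in one cell, $x^\downarrow$ and $x'^\downarrow$ have the same first coordinate and differ by less than $2\Delta$ in the others. The same holds for $\tau(x)$ and $\tau(x')$.

\emph{A first estimate.} Choose a point $x_Q$ in every cell $Q$. By prefix maxima, compute the table
\[
\theta(z)=\max(\{0\}\cup\{V(x_Q):\tau(x_Q)\preceq z\})
\]
in $O((n/\Delta)^k+|H|)$ time. Clearly $\theta\le B$. Put $\rho(x)=V(x)-\theta(\tau(x))$, so that $\rho(x_Q)\le0$.

\emph{Steep cells.} Let $\one'=(0,1,\dots,1)$. For a table $G$ define $\osc_mG(z)=G(z+m\one')-G(z-m\one')$, where coordinates are clipped to $[0,2n]$. Call $Q$ \emph{steep} if $\osc_{2\Delta}A(x_Q^\downarrow)>g^4$ or $\osc_{2\Delta}\theta(\tau(x_Q))>g^4$, and \emph{flat} otherwise.

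Every $x$ in a steep cell has $\osc_{4\Delta}A(x^\downarrow)>g^4$ or $\osc_{4\Delta}\theta(\tau(x))>g^4$. Along a line in direction $\one'$, the values of $\osc_{4\Delta}G$ are nonnegative and telescope to at most $8\Delta\max G=O(ng^3)$. Hence $O(n/g)$ of them exceed $g^4$. The checkpoints in one hyperplane lie on $O(n^{k-2})$ such lines. Using injectivity and summing over $x_1$, we find that steep cells contain $O(n^k/g)$ points in total.

Let $E=(2+\lambda+\lambda')g^4$. For $x$ in a flat cell $Q$ we have
\begin{equation}\label{eq:flat}
|\rho(x)-\rho(x_Q)|\le E,\qquad\text{and hence}\qquad\rho(x)\le E.
\end{equation}

\emph{Choosing a prime.} Call a flat cell $Q$ \emph{aliased} for a prime $p$ if some nonzero multiple of $p$ lies within distance $2E$ of $\rho(x_Q)$. A nonzero integer of size $O(n)$ has $O(\log n)$ prime divisors, so each cell is aliased for $\Ot(g^4)$ primes. There are $\Omega(g^5/\log(2g))$ primes in $[g^5,2g^5]$. For one of them, therefore, only $\Ot((n/\Delta)^k/g)$ cells are aliased, and these contain $\Ot(n^k/g)$ points. We find such a prime $p$ by trying all of them, in $\Ot(g^5(n/\Delta)^k)\le\Ot(n^k/g)$ time.

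A point is \emph{bad} if its cell is steep or aliased, and \emph{good} otherwise. For a good point $x\in Q$ and $1\le s\le E$,
\begin{equation}\label{eq:exact}
\rho(x)\equiv s\pmod p\quad\Longrightarrow\quad\rho(x)=s.
\end{equation}
Indeed, by~\eqref{eq:flat}, $\rho(x)-s$ is a multiple of $p$ within distance $2E$ of $\rho(x_Q)$.

\emph{Counting.} For every $z\in H$ and every residue $j$ modulo $p$, we count the points $x$ with $\tau(x)=z$ and $V(x)\equiv j$. Work in the ring $R=\Z_{n^k+1}[\zeta]/(\zeta^p-1)$, where one operation takes $\Ot(g^5)$ time. The counts are the coefficients of $\sum_{\tau(x)=z}\zeta^{V(x)}$.

Within one box, write $x=x^0+u$ and $\mu(x)=y^0+\nu(u)$ with $u,\nu(u)\in I^k$. Here $x^0_h=T\lfloor x_h/T\rfloor$ and $y^0_h=T\lceil\mu_h(x_h)/T\rceil-T+1$ are constant on the box. Then
\[
x^\downarrow=x^0+(0,\partial u),\qquad\tau(x)=y^0+(T-1)\one+(0,\partial\nu(u)).
\]
So Lemma~\ref{lem:sum} gives the contribution of the box. We take $a(d)=\zeta^{A(x^0+(0,d))}$, or $0$ if the argument is outside $H$. Each $\alpha_h$ is the indicator of the piece of $D_h$, and $\alpha_1$ is also multiplied by $\zeta$ raised to the last two terms of $V$. All boxes together take $\Ot((n/T)^kT^{k-\delta}g^5)\le\Ot(n^k/g)$ time.

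\emph{Reading off the maxima.} Start from the values $\theta(z)$. Enumerate the bad points $x$. Subtract each from the counts, and record $V(x)$ at $\tau(x)$. Next, for each $z$ and $1\le s\le E$, record $\theta(z)+s$ at $z$ if the remaining count for this residue is nonzero. By~\eqref{eq:exact}, this happens exactly when a good point has $\tau(x)=z$ and $\rho(x)=s$. By~\eqref{eq:flat}, every other good point has $V(x)\le\theta(\tau(x))$. Taking prefix maxima of the recorded values thus yields $B$.
\end{proof}

\subsection{The counter problem}

\begin{definition}
An instance of the \emph{counter problem} with $r$ stages consists of step maps $\mu^0,\dots,\mu^r$ and positive integer weights $\lambda_1,\dots,\lambda_r$. The number $r$ and the weights are constants. A vector $t\in\N^r$ defines
\[
x^0=0,\qquad x^c=\mu^{c-1}(x^{c-1})+t_c\one\quad(1\le c\le r).
\]
It is \emph{feasible} if $\mu^r(x^r)$ is finite. The task is to maximize $\sum_c\lambda_ct_c$ over feasible $t$.
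\end{definition}

We first treat solutions in which every stage is long.

\begin{lemma}\label{lem:long}
Given a power of two $T\le n$, one can compute in $\Ot(n^k/T^{\delta/6})$ time a value that is at most the optimum, and at least the value of every feasible $t$ with $t_1,\dots,t_r\ge T$.
\end{lemma}

\begin{proof}
If $t=0$ is infeasible then so is every vector, and we return $-\infty$. The case $r=0$ is trivial. Otherwise let $o^c$ be the point $x^c$ for $t=0$, and let $o^{r+1}=\mu^r(o^r)$. Replacing $\mu^c$ by $x\mapsto\mu^c(x+o^c)-o^{c+1}$ preserves feasibility. So we may assume $\mu^c(0)=0$ for all $c$.

For $z\in\N^k$, let $F_c(z)$ be the maximum of $\sum_{i\le c}\lambda_it_i$ subject to $x^c\le z$. This function is nonnegative and non-decreasing, and it is $O(n)$ on $H$. It satisfies
\begin{equation}\label{eq:F}
F_c(z+\one)\ge F_c(z)+\lambda_c,\qquad F_{c+1}(\mu^c(z))\ge F_c(z)\quad\text{if $\mu^c(z)$ is finite}.
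\end{equation}
We compute tables $A_c\le F_c$ such that, for every feasible $t$ with all entries at least $T$,
\begin{equation}\label{eq:inv}
A_c((x^c)^\downarrow)+\lambda_c\,(x^c_1\bmod T)\ge\sum_{i\le c}\lambda_it_i .
\end{equation}
We start with $A_1(z)=\lambda_1\min_hz_h$. Given $A_c$, apply Lemma~\ref{lem:max} with $\mu^c,\lambda_c,\lambda_{c+1}$ to obtain $B$. In order of increasing $z_1$, set
\[
A_{c+1}(z)=\max\{B(z),\ A_{c+1}(z-T\one)+\lambda_{c+1}T\},
\]
omitting the second term unless $z\ge T\one$. This is again a table, and~\eqref{eq:F} gives $A_{c+1}\le F_{c+1}$.

To verify~\eqref{eq:inv} for $c+1$, note that $x^c\in\mathcal D$, and let $y=\mu^c(x^c)$. By induction, $B(y^\uparrow)\ge\sum_{i\le c}\lambda_it_i+\lambda_{c+1}((-y_1)\bmod T)$. Since $t_{c+1}\ge T$, we have $(x^{c+1})^\downarrow=y^\uparrow+jT\one$ for some $j\ge0$. Applying the recurrence $j$ times proves the claim.

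Finally, let $z^*$ be the largest vector for which $\mu^r(z^*)$ is finite. The optimum is $F_r(z^*)$. We return the maximum of $A_r(z)+\lambda_r\min_h(z^*_h-z_h)$ over checkpoints $z\le z^*$. The two required bounds follow from~\eqref{eq:F} and~\eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{lem:counter}
The counter problem with $r$ stages can be solved in $\Ot(n^{k-2\gamma^{r+1}})$ time.
\end{lemma}

\begin{proof}
A stage $c$ whose count $t_c$ is fixed can be eliminated in $O(n)$ time: replace $\mu^{c-1},\mu^c$ by the step map $x\mapsto\mu^c(\mu^{c-1}(x)+t_c\one)$.

Let $T_j=n^{\gamma^j}$. For each $j\in\{0,\dots,r\}$, enumerate all lists $c_1,\dots,c_m$ of distinct stages, and all counts with $t_{c_i}<T_{j+i}$ for $1\le i\le m$. Eliminate these stages. Apply Lemma~\ref{lem:long} to the rest, with $T$ the largest power of two not exceeding $T_j$, and add $\sum_i\lambda_{c_i}t_{c_i}$. Return the best result, which never exceeds the optimum.

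Consider an optimal $t$, and let $N(j)$ be the number of its entries that are at least $T_j$. Take the largest $j\ge0$ maximizing $N(j)-j$. Then $j\le r$, because $N(j)-j\ge N(0)\ge0$. For all $i\ge1$ we have $N(j+i)-N(j)<i$. So among the entries below $T_j$, the $i$-th largest is below $T_{j+i}$. Thus one enumerated choice fixes exactly these entries, and all remaining ones are at least $T$. This choice attains the optimum.

For a given $j$ there are $O(\prod_{i=1}^rT_{j+i})=O(T_j^{2\gamma})$ choices. Each takes $\Ot(n^kT_j^{-4\gamma})$ time, as $\delta/6=4\gamma$. The total is $\Ot(n^kT_r^{-2\gamma})$.
\end{proof}

\subsection{Final algorithm}

For LCWIS, a counter will index the occurrences of a letter. For a longer word $v$, its copies can be embedded in many interleaved ways, so we need a substitute. A \emph{track} for $v$ in a string $X$ is a left-to-right list of disjoint intervals of positions, each containing $v$ as a subsequence.

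\begin{lemma}\label{lem:tracks}
For a fixed nonempty word $v$ and a string $X$ of length at most $n$, one can build $O(\log n)$ tracks in $\Ot(n)$ time with the following property. If $v^t$ with $t\ge1$ embeds into an interval $J$, then some track has $t$ consecutive intervals inside $J$.
\end{lemma}

\begin{proof}
We build a track for each length $2^i\ge2$, up to the first one that covers $X$, and each factorization $v=v'v''$. In every dyadic block of length $2^i$, embed $\cdots vvv'$ greedily from right to left in the left half. Embed $v''vv\cdots$ greedily from left to right in the right half. If both $v'$ and $v''$ are completed, add to the track the intervals spanned by all complete copies of $v$, including the central copy $v'v''$.

Given $J$, take the shortest dyadic block of length at least two that contains it. Then $J$ consists of a suffix of the left half and a prefix of the right half. The embedding of $v^t$ splits accordingly as $(v^{t'}v')(v''v^{t''})$ with $t=t'+1+t''$. The greedy embeddings of these two words stay inside $J$.
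\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lcwis} and~\ref{thm:dichotomy}(a)]
By Lemma~\ref{lem:regular}, it suffices to consider $\Lang=u_0v_1^+u_1\cdots v_r^+u_r$, and we may assume $r\ge1$. For every string $X_h$ and every $c$, choose one of the tracks for $v_c$, and number its intervals from $0$. We try all $O(\log^{kr}n)$ combinations.

Each combination defines a counter instance with $\lambda_c=|v_c|$. To obtain coordinate $h$ of $\mu^c(x)$ for $x_h\le n$, embed $u_c$ greedily in $X_h$, starting after interval $x_h$ of track $c$. For $c=0$, start at the beginning of $X_h$ instead. Return the index of the first interval of track $c+1$ that starts after this embedding, or $0$ if $c=r$. If any of these objects does not exist, return $\infty$. These are step maps, computable in $\Ot(n)$ time.

If $t$ is feasible, then $u_0v_1^{t_1+1}u_1\cdots v_r^{t_r+1}u_r$ is a common subsequence. Conversely, suppose this word embeds into every $X_h$. For each power $v_c^{t_c+1}$, Lemma~\ref{lem:tracks} gives a track with $t_c+1$ consecutive intervals inside the span of that power. For these tracks, by induction on $c$, the counter $x^c_h$ is at most the index of the last of these intervals. Hence $t$ is feasible.

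Lemma~\ref{lem:counter} now gives total time $\Ot(n^{k-2\gamma^{r+1}})\le O(n^{k-\gamma^{r+1}})$. For $1^*\cdots\sigma^*$ we have $r\le\sigma$, and $\gamma^{\sigma+1}=f_k(\sigma)$.
\end{proof}

\section{Matching Lower Bound for Growing Alphabets}\label{sec:vanish}

We follow the architecture of~\cite{DKP}, in which separator sequences select one vector gadget from each list. Both ingredients must now use a constant number of letters. In exchange, we may lengthen the sequences by a small power of $n$.

\subsection{Separator sequences}

Let $n=b^L$, where $L$ is a constant, and let $\ell\ge1$ be an integer. We use letters $(l,h)$ for $0\le l<L$ and $1\le h\le k$, ordered first by decreasing $l$ and then by increasing $h$. Let $P_{h,l}$ be the sorted word with $\ell b^l$ copies of $(l,h)$ and $\ell b^{l+1}$ copies of every $(l,h')$ with $h'\ne h$. For $0\le i<n$, the block $\alpha_h^i$ is the concatenation of the words $P_{h,l}$ with $b^l\mid i$, in order of decreasing $l$. The blocks have total length $O(\ell nb)$.

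\begin{lemma}\label{lem:sep}
Let $C=k\sum_{l<L}b^l$. For all $0\le j_1,\dots,j_k<n$,
\[
\lcwis(\alpha_1^0\cdots\alpha_1^{j_1},\ \dots,\ \alpha_k^0\cdots\alpha_k^{j_k})=\ell\,(j_1+\dots+j_k+C).
\]
\end{lemma}

\begin{proof}
For the upper bound, we count the letters $(l,h)$ of a solution in sequence $h$. If its copies of $(l,h)$ range from block $i_l$ to block $i'_l$, there are at most $\ell(i'_l-i_l+b^l)$ of them. For different $l$, the intervals $[i_l,i'_l]\subseteq[0,j_h]$ overlap only at endpoints. Summing over $l$ and $h$ gives the bound.

For the lower bound, write $j_h=\sum_lj_{h,l}b^l$ in radix $b$, and take $\ell(j_{h,l}+1)b^l$ copies of each letter $(l,h)$. In sequence $h$, embed level $l$ into the copies of $P_{h,l}$ in blocks $i,i+b^l,\dots,i+j_{h,l}b^l$, where $i=\sum_{l'>l}j_{h,l'}b^{l'}$. Together they supply the letters $(l,h)$. The first of them supplies the smaller letters of this level, and the last supplies the larger ones.
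\end{proof}

Let $\hat\alpha_h^i$ be the reversal of $\alpha_h^{n-1-i}$, written in a fresh copy of the alphabet with the opposite order. Lemma~\ref{lem:sep} then applies to suffixes starting at blocks $j_h$, with $n-1-j_h$ in place of $j_h$.

\subsection{Vector gadgets}

Split the $d$ coordinates into $g$ groups of size at most $\lceil d/g\rceil$. For one group, list all $k$-tuples of vectors on its coordinates whose product is zero. Let there be $m\le2^{k\lceil d/g\rceil}$ of them. Using letters $\mathtt a<\mathtt b$, represent a vector $u$ from list $h$ by $B_1\cdots B_m$. Here $B_t=\mathtt{ab}$ if the $h$-th member of the $t$-th tuple agrees with $u$ on the group, and $B_t=\mathtt{ba}$ otherwise.

Every such word contains $\mathtt a^m$. Its only longer weakly increasing subsequences are the words $\mathtt a^t\mathtt b^{m+1-t}$ with $B_t=\mathtt{ab}$. So the $\lcwis$ of $k$ such words is $m+1$ if the vectors have zero product on the group, and $m$ otherwise.

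The gadget $\mathrm{VG}_h(u)$ concatenates these words over all groups, with a new and larger pair of letters for each group. All gadgets have the same length $\ell_0$. The $\lcwis$ of $k$ gadgets is at most $\ell_0/2+g$, with equality exactly when the product of the vectors is zero.

\subsection{Putting pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
We may assume $\eps\le1$. Let $c$ be the constant that the conjecture gives for $\eps/2$, and put $L=\lceil4k/\eps\rceil$ and $g=\lceil kcL\rceil$. Take lists $u_h^0,\dots,u_h^{n-1}$ in dimension $c\log_2n$. By repeating vectors we may assume $n=b^L$. Put $\ell=2\ell_0=O(n^{1/L})$ and
\[
X_h=\alpha_h^0\,\mathrm{VG}_h(u_h^0)\,\hat\alpha_h^0\ \cdots\ \alpha_h^{n-1}\,\mathrm{VG}_h(u_h^{n-1})\,\hat\alpha_h^{n-1}.
\]
The letters of the $\alpha$ blocks are placed below those of the gadgets, and the letters of the $\hat\alpha$ blocks above them.

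Let $C'=\ell(k(n-1)+2C)$, and let $M$ be the largest $\lcwis$ of $k$ gadgets, one from each list. We claim that $\lcwis(X_1,\dots,X_k)=C'+M$. Lemma~\ref{lem:sep} gives ``$\ge$''. Conversely, a solution has the form $SG\hat S$, according to the three alphabets. Choose $i_h\le i'_h$ so that in $X_h$ the part $S$ precedes gadget $i_h$, the part $G$ lies in gadgets $i_h,\dots,i'_h$, and $\hat S$ follows gadget $i'_h$. By Lemma~\ref{lem:sep},
\[
|S|+|\hat S|\le C'-\ell\sum_h(i'_h-i_h).
\]
If $i_h=i'_h$ for all $h$, then $|G|\le M$. If $i_h<i'_h$ for some $h$, then $|G|\le\ell_0(i'_h-i_h+1)\le\ell(i'_h-i_h)$. This proves the claim.

The sequences have length $O(n^{1+2/L})$ and use $\sigma=2kL+2g$ letters. An algorithm with exponent $k-\eps$ for this alphabet would solve the $k$-OV instance in $O(n^{k-\eps/2})$ time.
\end{proof}

\section{Hardness for Unbounded Languages}\label{sec:hard}

By Lemma~\ref{lem:regular}, assume $u\{v,w\}^*u'\subseteq\Lang$, where $v\ne w$ and $|v|=|w|=q$. In a yes-instance we will find a long common subsequence inside $\{v,w\}^*$. In a no-instance we will bound \emph{all} common subsequences. The rest of $\Lang$ is then irrelevant.

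\subsection{Pointer programs}

Let $\mathcal J$ consist of the sets $\{2\},\dots,\{k\}$ and $\{2,\dots,k\}$, and let $K$ be a constant fixed below. A \emph{program} is a sequence of $N$ instructions, numbered from $0$. Each is \emph{idle}, a \emph{probe}, or a \emph{$J$-switch} for some $J\in\mathcal J$. The program comes with an integer $D\ge0$ and \emph{tapes} $y_2,\dots,y_k\colon\Z\to\{0,1\}$ that vanish outside $[0,(N-1)K+D]$.

A \emph{schedule} is a sequence of integer vectors $d^0=0,d^1,\dots,d^N$ with coordinates $2,\dots,k$. At instruction $i$, the \emph{pointer} of tape $h$ is at cell $iK+d^i_h$. Instruction $i$ is \emph{regular} if $d^{i+1}=d^i$, or if it is a $J$-switch and $d^{i+1}=d^i+\one_J$, where $\one_J$ is the indicator vector of $J$. In the latter case the switch is \emph{taken}. A probe \emph{fails} if some pointer is at a $0$. A \emph{fault} is an instruction that is irregular or a failing probe. A schedule is \emph{proper} if all instructions are regular and $d^N=D\one$.

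\begin{lemma}\label{lem:sim}
For a suitable constant $K$, from any program with tapes one can construct in $O(N+D)$ time strings $X_1,\dots,X_k$ and an integer $C$ such that, for every $f\in\N$:
\begin{enumerate}
\item[(a)] if a proper schedule has at most $f$ faults, then the strings have a common subsequence in $\{v,w\}^*$ of length at least $C-qf$;
\item[(b)] if the strings have any common subsequence of length at least $C-qf$, then some schedule has at most $f$ faults.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Constants.} Let $\pi=|\mathcal J|+1$. For a large multiple $m$ of $q$, put
\[
\Pi=\pi m,\quad\ell=q(\lceil2\log_2\Pi\rceil+2),\quad K=2\ell+2,\quad e_0=8qk,\quad\eta=e_0+(K+3)qk.
\]
Since $\ell$ and $\eta$ are $O(\log m)$, we can fix $m$ with $m\ge10\eta\ell$.

\emph{The background.} There is a word $G\in\{v,w\}^*$ of length $\Pi$ whose $\Pi$ cyclic windows of length $\ell$ are distinct. To see this, choose the $\Pi/q$ blocks independently and uniformly from $\{v,w\}$. Consider windows starting at $i$ and $i+s$, where $0<s\le\Pi/2$. After a rotation by whole blocks, neither wraps around. If they are equal, then each of the at least $\ell/q-1$ full blocks in the second window is determined by the blocks before it. This has probability at most $2^{1-\ell/q}\le1/(2\Pi^2)$, and a union bound applies.

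No $\ell/q+1$ consecutive blocks of $G$ all equal $w$, so at least $k$ blocks equal $v$. Cut $G$ into $\pi$ \emph{segments} of length $m$, and put a \emph{slot} after each. One slot is the probe slot, and the others are labelled by the members of $\mathcal J$. A \emph{frame} is a copy of $G$ with a possibly empty power of $v$ in each slot. Letters outside slots are \emph{background} letters. Frames in a string are numbered from $0$.

\emph{The strings.} The string $X_1$ has one \emph{row} of $K$ frames for each instruction. Its slots are empty, except in the second-to-last frame of a row. There a probe puts $v$ in the probe slot, and a $J$-switch puts $v^{|J|}$ in slot $J$.

For $h\ge2$, the string $X_h$ has $NK+D$ frames. In each, slot $J$ is empty if $h\in J$ and contains $v^{|J|}$ otherwise. The probe slot of frame $j+K-2$ contains $v$ if $y_h(j)=1$, and all other probe slots are empty. Each frame thus has at most $qk$ slot letters.

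Let $s_i=|J|$ if instruction $i$ is a $J$-switch, and $s_i=0$ otherwise. We set
\[
C=|X_1|-q\Big(\sum_is_i-(k-1)D\Big).
\]

\emph{Proof of (a).} Delete from $X_1$ the slot contents of the failing probes and of the switches not taken. The taken switches have $\sum s_i=(k-1)D$, so the remaining word has length at least $C-qf$. It lies in $\{v,w\}^*$.

Embed it into $X_h$ by sending frame $j$ to frame $j+d_h$, where $d$ is the current vector of the schedule. Every surviving slot content finds the same content in $X_h$, except at a taken $J$-switch with $h\in J$. There we continue one frame later. The skipped part of $X_h$ contains a full period of the background, and hence contains $v^{|J|}$.

\emph{Proof of (b).} Fix a common subsequence and its embeddings. Each letter of $X_1$ is either \emph{deleted} or has a \emph{partner} in every $X_h$. Fix $h\ge2$ and a cut between letters of $X_1$. Count the background letters of $X_h$ up to and including the last partner used before the cut, and subtract the number of background letters of $X_1$ before the cut. Call the result the \emph{offset}. It starts at $0$ and ends at a value of at most $D\Pi$.

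Let $o^i_h$ be the offset after $i$ rows, and define a schedule by
\[
d^i_h=\lceil(o^i_h-2\eta)/\Pi\rceil .
\]
Then $d^0=0$ and $d^N\le D\one$. Let $e_i$ be the number of deleted letters in row $i$.

\smallskip\noindent\emph{Claim.} For all $i$ and $h$:
\begin{enumerate}
\item[(i)] $d_h^{i+1}-d_h^i\ge-2-e_i/\Pi$.
\item[(ii)] If $e_i<e_0$, then $d^{i+1}_h\ge d^i_h$. Suppose moreover that equality holds and that instruction $i$ puts a word $P$ in a slot. Then frame $iK+K-2+d_h^i$ of $X_h$ exists, and its corresponding slot has at least $|P|-e_i$ letters.
\end{enumerate}

If the offset grows by more than $\Pi$ across the row, then $d_h^{i+1}>d_h^i$ and the claim holds. So assume it does not. The partners of the row then lie in a part of $X_h$ with at most $(K+1)\Pi$ background letters, and hence with at most $(K+3)qk$ slot letters. Call a background letter of $X_1$ \emph{lost} if it is deleted or its partner is in a slot. The row has at most $e_i+\eta-e_0$ lost letters. Only a lost letter can lower the offset, and it lowers it by at most one. This proves (i).

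Now let $e_i<e_0$. At most $\eta$ letters are lost, so the offset never falls by more than $\eta$ between two cuts of the row. An \emph{anchor} is a background letter with a background partner, right after which the offset is a multiple of $\Pi$.

Consider a segment of the row without an anchor, and take $\lfloor m/\ell\rfloor$ disjoint windows of length $\ell$ in it. Suppose that a window has no lost letter, and that no background letter of $X_h$ is skipped between its partners. Then the partners form an equal cyclic window of $G$, and distinctness gives an anchor. So every window without a lost letter raises the offset. The whole segment therefore raises it by at least
\begin{equation}\label{eq:drift}
\lfloor m/\ell\rfloor-2\eta\ \ge\ m/(2\ell)\ \ge\ 5\eta .
\end{equation}

Write $d=d_h^i$. The offset starts the row above $(d-1)\Pi+2\eta$, so it stays above $(d-1)\Pi$. Consider the first $2\ell$ frames. If they contain an anchor, the offset there is at least $d\Pi$. If they do not, their $2\ell\pi$ segments raise the offset by at least $\Pi$, by~\eqref{eq:drift}. In either case the offset reaches $d\Pi$ within these frames, and it is at least $d\Pi-\eta$ afterwards. Hence $d_h^{i+1}\ge d$.

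If $d^{i+1}_h=d$, the row ends with offset at most $d\Pi+2\eta$. Throughout its last two frames the offset then lies in $[d\Pi-\eta,d\Pi+3\eta]$. By~\eqref{eq:drift}, every segment there has an anchor, necessarily with offset $d\Pi$. Take anchors in the two segments adjacent to $P$. Between them, and between their partners, there are equally many background letters and exactly one slot. The slot in $X_h$ is the one named in (ii). Comparing lengths finishes the proof of the claim.

\smallskip
Let $\Delta^i=d^{i+1}-d^i$, and define the \emph{excess} of row $i$ by
\[
\xi_i=e_i/q+\sum_h\Delta_h^i-s_i.
\]
If the common subsequence has length at least $C-qf$, then $\sum_i\xi_i\le f$. It remains to show that $\xi_i\ge0$ always, and that $\xi_i\ge1$ at every fault.

If $e_i\ge e_0$, then (i) and $\Pi\ge2qk$ give $\xi_i\ge e_i/(2q)-3(k-1)\ge1$. Otherwise $\Delta^i\ge0$ by (ii), and there are three cases.
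\begin{itemize}
\item The instruction is not a switch. Then $\xi_i\ge0$, and $\xi_i\ge1$ if $\Delta^i\ne0$. If $\Delta^i=0$ and the instruction is a failing probe, then (ii) gives $e_i\ge q$, so again $\xi_i\ge1$.
\item It is a $J$-switch and $\Delta_h^i=0$ for some $h\in J$. Slot $J$ of $X_h$ is empty, so $e_i\ge q|J|$. Thus $\xi_i\ge\sum_h\Delta^i_h\ge0$, and this is at least $1$ unless $\Delta^i=0$.
\item It is a $J$-switch and $\Delta^i\ge\one_J$. Then $\xi_i\ge\sum_h\Delta_h^i-|J|\ge0$, and this is at least $1$ unless $\Delta^i=\one_J$. \qedhere
\end{itemize}
\end{proof}

\subsection{Formula gadgets}

As in the reductions of~\cite{AHVW,AB}, we turn a formula into a series-parallel path problem. We build a grid $\{0,\dots,a\}^2$ whose nodes are open, closed, or labelled by a leaf. A labelled node is open exactly when its leaf is true. The formula will be true if and only if a path of open nodes leads from $(0,0)$ to $(a,a)$ by unit steps right and up.

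A leaf is a single node. For an AND of grids with sides $a_1,a_2$, let $a=a_1+a_2+1$. Place the two grids in the lower left and upper right corners, and open the node $(a_1+1,a_1)$. For an OR, let $a=a_1+a_2+2$. Place them in the upper left and lower right corners, and open the remaining boundary nodes. All other nodes are closed. In both cases a subgrid can be entered only at its first node and left only at its last, which gives the required property by induction.

We apply this to the OR of the given formula and a single closed node. Then $a\le2s$, and there is always a path with at most one node that is not open.

Let $W=O(s)$ be a multiple of $K$ with $W>2a$. A \emph{line} of a program is one instruction followed by $W/K-1$ idle ones, and a line of a tape is $W$ cells, numbered from $0$. A \emph{joint} switch has $J=\{2,\dots,k\}$. An assignment of player $1$ defines a program gadget, and an assignment of player $h\ge2$ defines a gadget for tape $h$. We describe them together, line by line. Unspecified tape lines are zero.
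\begin{enumerate}
\item Two probe lines with tape contents $10^{W-1}$, followed by an idle line.
\item Rounds $\tau=0,\dots,2a$. For each $o=0,\dots,2a$, round $\tau$ has a \emph{test line} for node $(\tau-o,o)$, followed by an idle line. Each round but the last ends with a joint switch line.
\item $W$ joint switch lines. The tape gadget has one further zero line.
\end{enumerate}
The instruction of a test line is idle if the node is a true leaf of player $1$, and a probe otherwise. On tape $h$, all cells of the line are $1$, except possibly cell $o$. That cell is $0$ if the node is closed, lies outside the grid, is a leaf of player $1$, or is a false leaf of player $h$. Thus, with all pointers at cell $o'$ of the line, the test fails exactly when $o'=o$ and the node is not open.

A tape gadget has $M=O(s^3)$ cells, and a program gadget has $(M-W)/K$ instructions.

\begin{lemma}\label{lem:gadget}
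Suppose that each tape is a concatenation of gadgets, surrounded by zeros.
\begin{enumerate}
\item[(a)] If all pointers enter a program gadget at first cells of tape gadgets, it can be executed with regular instructions only, advancing each pointer by $M$, with at most one fault. If the $k$ assignments involved satisfy the formula, this is possible without faults.
\item[(b)] If a program gadget is executed without faults, then all pointers enter it at first cells of tape gadgets, and the $k$ assignments involved satisfy the formula.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), follow a path with as few non-open nodes as possible, taking a switch for each step up. This takes $a$ switches in part~2. Take $W-a$ more in part~3.

For (b), the first two probes show that each pointer starts at a cell $j$ with $y_h(j)=y_h(j+W)=1$. This happens only at the first cell of a gadget, because all other nonzero lines are separated by zero lines. All switches in the gadget are joint. So during round $\tau$ the pointers are at a common cell $o_\tau\le\tau<W$ of their lines, where $o_0=0$ and $o_{\tau+1}-o_\tau\in\{0,1\}$. The tests show that the nodes $(\tau-o_\tau,o_\tau)$ form an open path, which must end at $(a,a)$.
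\end{proof}

\subsection{Final construction}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
We enumerate the choices of assignments by cyclic shifts, as in~\cite{ABV,BK}. The program starts with $nM$ switches of type $\{h\}$ for each $h\ge2$. It continues with the $n$ gadgets of player $1$, and ends with the same sequence of switches again. Tape $h$ holds the list of gadgets of player $h$ twice in a row, starting at cell $K(k-1)nM$. Put $D=nM+nW$. Then $N+D=O(ns^3)$, and the tapes vanish outside $[0,(N-1)K+D]$.

Suppose the assignments numbered $i_1,\dots,i_k\in\{0,\dots,n-1\}$ satisfy the formula, and let $j_h=(i_h-i_1)\bmod n$. Take $j_hM$ switches of type $\{h\}$ at the start and $(n-j_h)M$ at the end. In between, execute the gadgets by Lemma~\ref{lem:gadget}(a), so that program gadget $i$ meets gadget $i+j_h$ of tape $h$. This schedule is proper. Gadget $i_1$ has no fault, so there are at most $n-1$ faults.

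If no choice satisfies the formula, then by Lemma~\ref{lem:gadget}(b) every schedule has at least $n$ faults.

Apply Lemma~\ref{lem:sim} with $f=n-1$, and output the strings $uX_hu'$. In a yes-instance they have a common subsequence in $u\{v,w\}^*u'\subseteq\Lang$ of length at least $|uu'|+C-q(n-1)$. In a no-instance they have no common subsequence of that length at all, since a common prefix and suffix increase the length of an LCS by exactly their own length.
\end{proof}

\section{Conclusion and Open Problems}

Under the $k$-OV conjecture, the dynamic program for a regularly constrained common subsequence is optimal up to subpolynomial factors exactly when the language has exponential growth. For $k$-LCWIS, every constant alphabet allows a polynomial saving, and under the same conjecture the saving tends to zero as the alphabet grows.

We have not determined the rate of this decay. Our saving is exponentially small in $\sigma$, because Lemma~\ref{lem:counter} may have to descend through $\sigma$ scales. Is $n^{2-1/\mathrm{poly}(\sigma)}$ time possible for LCWIS? Is near-linear time possible for four letters?

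Theorem~\ref{thm:dichotomy}(b) starts from formulas. It would be interesting to know whether $2$-LCS$(\Lang)$ is equivalent to binary LCS for every unbounded regular $\Lang$, and whether the classification extends to alignments scored by an arbitrary weighted automaton.

\end{document}
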